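\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hB}{\widehat B}
\newcommand{\DB}{D_{\mathcal G}B}
\newcommand{\la}{\lambda}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Doubly nonlinear stochastic equations]
{Doubly nonlinear stochastic evolution equations via one-sided It\^o formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
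\subjclass[2020]{35K55, 35R60, 60H15}
\keywords{Doubly nonlinear stochastic equations, martingale solutions,
energy equality, Moreau envelope}

\begin{abstract}
We give a short proof of the theorem of Scarpa and Stefanelli on the
existence of analytically strong martingale solutions to doubly nonlinear
stochastic evolution equations, including the pathwise energy equality.
The argument needs neither the differentiability of an infinite-dimensional
resolvent nor an exact It\^o formula for the energy. It rests on two
inequalities, both obtained from the classical It\^o formula and Fatou's
lemma. The dissipative nonlinearity and the energy equality are then
recovered together. No assumption is added to the original ones.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note deals with the Cauchy problem
\begin{equation}\label{eq}
  \d u=\partial_tu^d\,\d t+G(\cdot,u)\,\d W\,,\qquad
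  A(\partial_tu^d)+B(u)\ni F(\cdot,u)\,,\qquad u(0)=u_0\,,
\end{equation}
in a Hilbert space $H$. The unknown $u$ is an It\^o process with absolutely
continuous part $u^d$. The maximal monotone operator $A$ describes
\emph{dissipation}, and $B=\partial\hB$ is the subdifferential of a convex
\emph{energy}, which is finite and twice differentiable only on a compactly
embedded space $V$. For $G=0$, the existence theory goes back to
{\sc Colli \& Visintin} \cite{CV} and {\sc Colli} \cite{Colli}.

The stochastic problem was solved by {\sc Scarpa \& Stefanelli}
\cite[Thm.~2.1]{SS}: it has an analytically strong martingale solution, along
which an energy equality holds. The It\^o correction in this equality is half
the trace of $L=GG^*\DB$, where $\DB$ is the G\^ateaux differential of $B$.
Our aim is to give a simpler proof of that result, restated as
Theorem~\ref{thm} below.

The difficulty lies in the second derivative of the energy. As pointed out by
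{\sc Gess} \cite{Gess}, the deterministic proof of the chain rule through the
Moreau envelope $\hB_\la$ does not readily extend to It\^o processes, since
one would need to control the Hessian of $\hB_\la$. In \cite[Sec.~3]{SS} this
is addressed in three stages. First, the resolvent of $B$ is differentiated,
and the continuity and the limit of its derivative are studied. Next, an
It\^o formula for $\hB_\la$ is established. Finally, an auxiliary stochastic
equation is used to reach an exact It\^o formula for $\hB$. The first stage
is delicate. It relies on $I+\la\DB(x):V\to V^*$ being an isomorphism, which
is not the case for the $p$-Laplacian at $x=0$ when $p>2$.

We dispense with all three stages, thanks to two observations. The first is
that \emph{inequalities suffice}. We use an upper bound on the energy of the
approximate solutions and a lower bound on the energy of their limit. The
defect in the lower bound is a nondecreasing process, and the monotonicity
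argument that identifies $A$ also forces this defect to vanish.

The second observation is that both inequalities come from a single formula.
If the minimization defining $\hB_\la$ is restricted to a finite-dimensional
subspace of $V$, the envelope is of class $C^2$ on all of $H$, and its Hessian
is again a minimum, see \eqref{hess}. Inserting a competitor bounds this
minimum from above, and completing a square bounds it from below.

The rest of the proof becomes shorter as well. A time delay in $F$ makes the
approximate equation globally Lipschitz, so that no smoothing operators are
needed. A single Gronwall argument gives all the estimates, and tightness
follows from Kolmogorov's criterion.

Several ingredients are borrowed. From \cite{SS} we keep the Yosida
approximation of $B$ with the resolvent inserted in the noise coefficient, and
the identification of $B$ by compactness and of $A$ by a $\limsup$ argument;
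the latter scheme originates in \cite{CV}. Deriving an energy equality from
two opposite inequalities is customary in De Giorgi's approach to
deterministic evolutions, see {\sc Mielke, Rossi, \& Savar\'e} \cite{MRS}. A
stochastic energy--dissipation principle, based on an It\^o formula for the
energy, is in \cite{SS-EDP}. Second derivatives of Moreau envelopes in finite
dimensions are classical, see {\sc Poliquin \& Rockafellar} \cite{PR}, and a
different energy-adapted Galerkin method appears in \cite{Gess}. The delay is
Tonelli's device for ordinary differential equations. We pass to the limit in
the stochastic integral by regularizing the integrand, as in
{\sc Bensoussan} \cite{Ben}.

All references to \cite{SS} are to its arXiv text. A correction
\cite{SS-corr} to the journal version has appeared, which we have not been
able to consult. The later papers \cite{SS-rate,OSS} invoke the existence
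theorem for noise coefficients that are Hilbert--Schmidt with values in $V$,
and \cite{SS-rate} also assumes the existence of linear smoothing operators
$P_n$ with $B(P_nx)\to B(x)$ on $D(B)$. Neither condition is used here.

Section~\ref{sec:main} contains the assumptions and the statement. The two
inequalities are proved in Section~\ref{sec:ito}, and the theorem in
Section~\ref{sec:proof}.

\section{Setting and main result}
\label{sec:main}

\subsection{Setting and notation}
Let $H$ be a Hilbert space with scalar product $(\cdot,\cdot)$ and norm
$|\cdot|$, and let $V$ be a separable reflexive Banach space, densely and
compactly embedded in $H$. Thus $V\subset H\subset V^*$, and $H$ is dense in
$V^*$. We fix $T>0$ and a separable Hilbert space $U$ with orthonormal basis
$(e_j)_j$. A cylindrical Wiener process on $U$ is identified with the sequence
of its coordinates, a random element of the Polish space
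$C^0([0,T])^{\mathbb N}$. Filtrations satisfy the usual conditions. The
symbols $\cL$, $\cL^1$, and $\cL^2$ stand for bounded, trace-class, and
Hilbert--Schmidt operators.

\subsection{Assumptions}
\label{ssec:ass}
The following conditions are in force from now on.
\begin{itemize}\setlength\itemsep{.6em}
\item {\bf Assumption U0:} $u_0\in V$.

\item {\bf Assumption A:} $A:H\to2^H$ is maximal monotone and, for some
$c_A,C_A>0$,
\[
  |y|\le C_A(1+|x|)\,,\qquad (y,x)\ge c_A|x|^2-c_A^{-1}
  \qquad\text{whenever } y\in A(x)\,.
\]

\item {\bf Assumption B1:} $\hB:H\to[0,+\infty]$ is convex and lower
semicontinuous, $\hB(0)=0$, and $\hB_{|V}$ is finite and continuous on $V$.
The subdifferential $B:=\partial\hB$ in $H$ has domain $D(B)\subset V$. It is
a restriction of $\partial(\hB_{|V}):V\to V^*$, which is single-valued and is
also denoted by $B$. For some $c_B>0$ and $p\ge2$,
\[
  (B(x_1)-B(x_2),x_1-x_2)\ge c_B\norm{x_1-x_2}_V^p
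  \qquad\forall\,x_1,x_2\in D(B)\,.
\]

\item {\bf Assumption B2:} $B:V\to V^*$ has a G\^ateaux differential
$\DB:V\to\cL(V,V^*)$, which is continuous for the weak operator topology and
satisfies $\norm{\DB(x)}_{\cL(V,V^*)}\le C_B(1+\norm x_V^{p-2})$.

\item {\bf Assumption F:} $F:[0,T]\times V\to H$ is measurable, continuous in
its second variable, and $|F(t,x)|^2\le h_F(t)+C_F\norm x_V^p$ with
$h_F\in L^1(0,T)$.

\item {\bf Assumption G:} $G:[0,T]\times H\to\cL^2(U,H)$ is measurable and
$C_G$-Lipschitz in its second variable. For $x\in V$ one has
\[
  G(t,x)\in\cL(U,V)\,,\qquad
  \norm{G(t,x)}_{\cL^2(U,H)}\le C_G(1+\norm x_V^\nu)\,,
\]
with $\nu=1$ if $p>2$ and $\nu\in(0,1)$ if $p=2$. The operator
$G(t,x)G(t,x)^*\DB(x)\in\cL(V,V)$ extends to $L(t,x)\in\cL^1(H,H)$. For some
$h_G\in L^1(0,T)$ and almost every $t$,
\[
  L(t,\cdot)\in C^0(V;\cL^1(H,H))\,,\qquad
  \norm{L(t,x)}_{\cL^1(H,H)}\le h_G(t)+C_G\norm x_V^p\,.
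\]
\end{itemize}
These are the hypotheses of \cite{SS} with two omissions. We do not ask for
regularizing operators $R_\la\in\cL(H,V)$, and of the local Lipschitz
condition on $F$ we retain only continuity.

\subsection{Main result}
\begin{thm}[Existence of martingale solutions]\label{thm}
Under the assumptions of Subsection~\ref{ssec:ass}, there are a filtered
probability space $(\Omega,\cF,(\cF_t)_t,\P)$, a cylindrical Wiener process
$W$ on $U$, and progressively measurable processes $u,u^d,v$ with
\begin{gather*}
  u\in L^p(\Omega;C^0([0,T];H))\cap L^p(\Omega;L^\infty(0,T;V))\,,\qquad
  u^d\in L^2(\Omega;H^1(0,T;H))\,,\\
  u\in D(B)\ \text{ a.e.~in }\Omega\times(0,T)\,,\qquad
  B(u),\,v\in L^2(\Omega;L^2(0,T;H))\,,
\end{gather*}
such that
\begin{gather}
  u(t)=u_0+\int_0^t\partial_tu^d\,\d s+\int_0^tG(s,u)\,\d W
  \qquad\forall\,t\in[0,T]\,,\ \P\text{-a.s.}\,,\label{sol1}\\
  v+B(u)=F(\cdot,u)\,,\qquad v\in A(\partial_tu^d)
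  \qquad\text{a.e.~in }\Omega\times(0,T)\,.\label{sol2}
\end{gather}
Moreover, almost surely and for every $t\in[0,T]$,
\begin{align}
  \hB(u(t))+\int_0^t(v,\partial_tu^d)\,\d s
  &=\hB(u_0)+\int_0^t(F(s,u),\partial_tu^d)\,\d s\nonumber\\
  &\quad+\frac12\int_0^t\Tr L(s,u)\,\d s
  +\int_0^t(B(u),G(s,u)\,\d W)\,.\label{energy}
\end{align}
\end{thm}
As in \cite{SS}, measurability with values in $L^\infty(0,T;V)$ is meant in
the weak* sense.

\subsection{Classical tools}
We use the standard martingale inequalities, the solvability of stochastic
equations with globally Lipschitz coefficients, the theorems of Kolmogorov,
Prokhorov, and Skorokhod, and the following textbook facts.
\begin{itemize}\setlength\itemsep{.4em}
\item[(T1)] \cite[Prop.~2.6 and 2.11]{Brezis} Let $\varphi:H\to[0,+\infty]$ be
convex and lower semicontinuous with $\varphi(0)=0$, and let $\la>0$. The
minimum $\varphi_\la(y):=\min_x\{\varphi(x)+|y-x|^2/(2\la)\}$ is attained at a
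unique point $Jy$. The map $J$ is nonexpansive, $J0=0$, and $\varphi_\la$ has
the $1/\la$-Lipschitz gradient $(y-Jy)/\la\in\partial\varphi(Jy)$. As
$\la\searrow0$, $\varphi_\la\nearrow\varphi$. If
$\partial\varphi(y)=\{w\}$, then $\nabla\varphi_\la(y)\to w$ and
$|\nabla\varphi_\la(y)|\le|w|$.

\item[(T2)] \cite[Prop.~2.5 and Ex.~2.3.3]{Brezis} A maximal monotone
operator $\mathcal A$ on $H$ induces a maximal monotone operator on
$\cH:=L^2(\Omega\times(0,T);H)$. If $y_n\in\mathcal A(x_n)$ a.e.,
$x_n\wto x$ and $y_n\wto y$ in $\cH$, and
$\limsup_n(y_n,x_n)_\cH\le(y,x)_\cH$, then $y\in\mathcal A(x)$ a.e.\ and
$(y_n,x_n)_\cH\to(y,x)_\cH$.

\item[(T3)] \cite[Thm.~4.32]{DPZ} It\^o's formula holds along $H$-valued
It\^o processes for every $\varphi\in C^2(H)$ which is uniformly continuous on
bounded sets together with its first two derivatives.
\end{itemize}

\section{Two one-sided It\^o formulas}
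\label{sec:ito}

Let $\hB_\la$, $J_\la$, and $B_\la:=\nabla\hB_\la=B\circ J_\la$ be given by
(T1) with $\varphi=\hB$. Applying {\bf B1} to the pairs
$(J_\la y_1,J_\la y_2)$ and $(J_\la x,x)$, for $y_1,y_2\in H$ and
$x\in D(B)$, we get
\begin{equation}\label{res}
  c_B\norm{J_\la y_1-J_\la y_2}_V^p\le\la^{-1}|y_1-y_2|^2\,,\qquad
  c_B\norm{J_\la x-x}_V^p\le\la|B(x)|^2\,.
\end{equation}
Moreover, with $c:=2^{-p}c_B$,
\begin{equation}\label{convex}
  \hB(z)-\hB(x)-(B(x),z-x)\ge c\norm{z-x}_V^p
  \qquad\forall\,x\in D(B)\,,\ z\in V\,.
\end{equation}
Indeed, $B$ is maximal monotone and coercive in $H$, hence onto. Given
$\eta\in H$, let $x'\in D(B)$ solve $B(x')=B(x)+\eta$. By the subgradient
inequalities at $x'$ and $x$, and by {\bf B1}, the left-hand side of
\eqref{convex} is at least
\[
  (\eta,z-x')\ge\langle\eta,z-x\rangle
  -\norm\eta_{V^*}\left(\norm\eta_{V^*}/c_B\right)^{1/(p-1)}\,.
\]
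The last lower bound extends by density to all $\eta\in V^*$. We obtain
\eqref{convex} by taking a functional that norms $z-x$ and has norm
$c_B(\norm{z-x}_V/2)^{p-1}$. Since $B(0)=0$, we have in particular
$\hB\ge c\norm\cdot_V^p$ on $V$.

For $x,h,k\in V$ we write
\[
  b_x(h,k):=\langle\DB(x)h,k\rangle\,,\qquad b_x(h):=b_x(h,h)\,.
\]
By {\bf B2}, $b$ is jointly continuous on $V^3$. Hence $\hB$ is of class $C^2$
on each finite-dimensional subspace of $V$, and its Hessian $b_x$ is symmetric
and nonnegative.

Fix an increasing sequence of finite-dimensional subspaces $V_n\subset V$
whose union is dense in $V$, and set
\[
  \hB_{\la,n}(y):=\min_{x\in V_n}\Big\{\hB(x)+\frac{|y-x|^2}{2\la}\Big\}\,,
  \qquad y\in H\,.
\]
This is the envelope of the function equal to $\hB$ on $V_n$ and to $+\infty$
elsewhere, so (T1) applies. We denote the minimizer by $J_{\la,n}y$ and the
gradient by $B_{\la,n}(y)=(y-J_{\la,n}y)/\la$.

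\begin{lem}\label{lem:env}
The function $\hB_{\la,n}$ satisfies the hypotheses of {\rm(T3)}, and for all
$y,h\in H$
\begin{equation}\label{hess}
  q_{\la,n}(y,h):=D^2\hB_{\la,n}(y)[h,h]
  =\min_{z\in V_n}\Big\{b_{J_{\la,n}y}(z)+\frac{|h-z|^2}{\la}\Big\}\,.
\end{equation}
As $n\to\infty$, one has $\hB_{\la,n}(y)\to\hB_\la(y)$ and
$J_{\la,n}y\to J_\la y$ in $V$.
\end{lem}

\begin{proof}
The point $x_n=J_{\la,n}y\in V_n$ is characterized by
\[
  (x_n-y,z)+\la\langle B(x_n),z\rangle=0\qquad\forall\,z\in V_n\,.
\]
As $b_{x_n}\ge0$, the finite-dimensional implicit function theorem shows that
$x_n$ is a $C^1$ function of the orthogonal projection of $y$ onto $V_n$. Thus
$B_{\la,n}$ is of class $C^1$, and its derivative is uniformly continuous on
bounded sets. The vector $k=DJ_{\la,n}(y)h\in V_n$ solves
\[
  (k-h,z)+\la b_{x_n}(k,z)=0\qquad\forall\,z\in V_n\,,
\]
so it is the minimizer in \eqref{hess}. Taking $z=k$, we see that the minimum
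equals $(h-k,h)/\la=(DB_{\la,n}(y)h,h)$, as claimed.

Now let $x=J_\la y$. Since $B(x)=(y-x)/\la$, inequality \eqref{convex} gives
\[
  \hB_{\la,n}(y)-\hB_\la(y)\ge\hB(x_n)-\hB(x)-(B(x),x_n-x)
  \ge c\norm{x_n-x}_V^p\,.
\]
The left-hand side tends to $0$, because $x$ is a limit in $V$ of elements of
$V_n$ and $\hB$ is continuous on $V$.
\end{proof}

For $\sigma\in\cL^2(U,H)$, the trace in It\^o's formula for $\hB_{\la,n}$ is
\[
  \Theta_{\la,n}(y,\sigma):=\sum_jq_{\la,n}(y,\sigma e_j)\,.
\]
Choosing $z=0$ in \eqref{hess}, we find
\begin{equation}\label{dom}
  0\le q_{\la,n}(y,h)\le\la^{-1}|h|^2\,,\qquad
  0\le\Theta_{\la,n}(y,\sigma)\le\la^{-1}\norm\sigma_{\cL^2(U,H)}^2\,.
\end{equation}
The next lemma compares this trace with that of $L$.

\begin{lem}\label{lem:trace}
For almost every $t\in(0,T)$,
\begin{align}
  \limsup_{n\to\infty}\Theta_{\la,n}(y,G(t,J_\la y))&\le\Tr L(t,J_\la y)
  &&\forall\,y\in H\,,\ \la>0\,,\label{tr_up}\\
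  \liminf_{\la\searrow0}\liminf_{n\to\infty}\Theta_{\la,n}(y,G(t,y))
  &\ge\Tr L(t,y)
  &&\forall\,y\in D(B)\,.\label{tr_low}
\end{align}
\end{lem}

\begin{proof}
We fix a time at which {\bf G} holds, omit it from the notation, and put
$Q(x):=G(x)G(x)^*$. The definition of $L$ reads
\begin{equation}\label{Lb}
  (L(x)z,k)=b_x(z,Q(x)k)\qquad\forall\,x,z\in V\,,\ k\in H\,.
\end{equation}

{\sc Step 1.} We check that
\begin{equation}\label{trace}
  \Tr L(x)=\sum_jb_x(G(x)e_j)\qquad\forall\,x\in V\,.
\end{equation}
Take a singular value decomposition $G(x)\xi_i=s_ih_i$ with $s_i>0$, where
$(\xi_i)_i$ and $(h_i)_i$ are orthonormal bases of $(\ker G(x))^\perp$ and of
the closure of $G(x)U$ in $H$. This closure contains the range of $L(x)$.
Since $h_i\in V$ and $Q(x)h_i=s_i^2h_i$, relation \eqref{Lb} yields
\[
  \Tr L(x)=\sum_i(L(x)h_i,h_i)=\sum_ib_x(G(x)\xi_i)\,.
\]
The last sum is the trace of the nonnegative operator
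$G(x)^*\DB(x)G(x)\in\cL(U,U)$. Computing it in the basis $(e_j)_j$ gives
\eqref{trace}. This formula also shows that $\Tr L$ is measurable in $(t,x)$.

{\sc Step 2.} Given $h\in V$, we insert in \eqref{hess} competitors
$z_n\in V_n$ converging to $h$ in $V$. By Lemma~\ref{lem:env} and the
continuity of $b$,
\[
  \limsup_{n\to\infty}q_{\la,n}(y,h)\le b_{J_\la y}(h)\,.
\]
Take $h=G(J_\la y)e_j$ and sum over $j$. The reverse Fatou lemma applies by
\eqref{dom}, and \eqref{tr_up} follows from \eqref{trace}.

{\sc Step 3.} For $x\in V$ and $h,k\in H$, let
\[
  \ell_k(x,h):=\big(L(x)^*k,\,2h-Q(x)k\big)\,.
\]
By \eqref{Lb},
\begin{equation}\label{square}
  b_x(z)-\ell_k(x,z)=b_x(z-Q(x)k)\ge0\qquad\forall\,z\in V\,.
\end{equation}
Young's inequality then gives, for all $z\in V$ and $h\in H$,
\[
  b_x(z)+\frac{|h-z|^2}\la
  \ge\ell_k(x,h)-2(L(x)^*k,h-z)+\frac{|h-z|^2}\la
  \ge\ell_k(x,h)-\la|L(x)^*k|^2\,.
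\]
At $x=J_{\la,n}y$, the last expression is therefore a lower bound for
$q_{\la,n}(y,h)$. Both $\ell_k(x,h)$ and $|L(x)^*k|$ are continuous in
$x\in V$, by {\bf G}. For $y\in D(B)$, Lemma~\ref{lem:env} and \eqref{res}
thus imply
\[
  \liminf_{\la\searrow0}\liminf_{n\to\infty}q_{\la,n}(y,h)
  \ge\sup_{k\in H}\ell_k(y,h)\,.
\]
Now $G(y)^*H$ is dense in $(\ker G(y))^\perp$ and $G(y)\in\cL(U,V)$. Hence
every $h\in G(y)U$ is a limit in $V$ of vectors $Q(y)k$ with $k\in H$. For such
$h$, the supremum equals $b_y(h)$ by \eqref{square}. Taking $h=G(y)e_j$ and
summing over $j$, we obtain \eqref{tr_low} from Fatou's lemma and
\eqref{trace}.
\end{proof}

We can now prove the two inequalities. When $\d y=f\,\d t+\sigma\,\d W$, we
write $(g,\d y)$ for $(g,f)\,\d t+(g,\sigma\,\d W)$.

\begin{prop}[One-sided It\^o formulas]\label{prop:ito}
Let $y=u_0+\int_0^\cdot f\,\d s+\int_0^\cdot\sigma\,\d W$ be an $H$-valued
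It\^o process with $f\in L^2(0,T;H)$ almost surely.
\begin{itemize}
\item[(a)] If $\sigma=G(\cdot,J_\la y)$, then, almost surely and for all $t$,
\[
  \hB_\la(y(t))\le\hB_\la(u_0)+\int_0^t(B_\la(y),\d y)
  +\frac12\int_0^t\Tr L(s,J_\la y)\,\d s\,.
\]
\item[(b)] If $\sigma=G(\cdot,y)$, $y\in D(B)$ almost everywhere, and
$B(y)\in L^2(0,T;H)$ almost surely, then, almost surely and for all $r\le t$,
\[
  \hB(y(t))\ge\hB(y(r))+\int_r^t(B(y),\d y)
  +\frac12\int_r^t\Tr L(s,y)\,\d s\,.
\]
\end{itemize}
\end{prop}

\begin{proof}
In both cases $\sigma$ has bounded paths in $\cL^2(U,H)$. Consequently, if
progressively measurable processes $g_n$ converge to $g$ in $L^2(0,T;H)$
almost surely, then $\int_0^\cdot(g_n,\d y)\to\int_0^\cdot(g,\d y)$ uniformly
on $[0,T]$, in probability, and hence almost surely along a subsequence.

This applies to $g_n=B_{\la,n}(y)$, which converges pointwise to $B_\la(y)$
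and is bounded by $|y|/\la$. By (T3) and Lemma~\ref{lem:env}, along a
subsequence we have, almost surely and for all $r\le t$,
\[
  \hB_\la(y(t))=\hB_\la(y(r))+\int_r^t(B_\la(y),\d y)
  +\lim_{n\to\infty}\frac12\int_r^t\Theta_{\la,n}(y,\sigma)\,\d s\,.
\]
Statement (a) follows from \eqref{dom}, \eqref{tr_up}, and the reverse Fatou
lemma.

As for (b), Fatou's lemma bounds the last term from below by
$\frac12\int_r^t\liminf_n\Theta_{\la,n}(y,\sigma)\,\d s$. By (T1), we have
$\hB_\la\nearrow\hB$ and $B_\la(y)\to B(y)$ in $L^2(0,T;H)$ almost surely. We
let $\la\searrow0$ along a sequence for which the integrals
$\int_0^\cdot(B_\la(y),\d y)$ converge uniformly, almost surely. Fatou's lemma
and \eqref{tr_low} give the claim.
\end{proof}

\section{Existence of martingale solutions}
\label{sec:proof}

We now prove Theorem~\ref{thm}. The letter $C$ denotes constants that depend
only on the data.

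\subsection{Approximation}
Fix any stochastic basis carrying a cylindrical Wiener process $W$. For
$\la\in(0,1)$, consider the equation
\begin{equation}\label{app}
  \d u_\la=f_\la\,\d t+\sigma_\la\,\d W\,,\qquad u_\la(0)=u_0\,,
\end{equation}
where, with the convention that $x_\la=0$ at negative times,
\begin{equation}\label{defs}
\begin{gathered}
  x_\la:=J_\la u_\la\,,\qquad \sigma_\la:=G(\cdot,x_\la)\,,\qquad
  F_\la(t):=F(t,x_\la(t-\la))\,,\\
  f_\la:=(\la I+A)^{-1}\big(F_\la-B_\la(u_\la)\big)\,,\qquad
  v_\la:=F_\la-B_\la(u_\la)-\la f_\la\,.
\end{gathered}
\end{equation}
In other words,
\begin{equation}\label{app2}
  \la f_\la+v_\la+B(x_\la)=F_\la\,,\qquad v_\la\in A(f_\la)\,.
\end{equation}
The maps $(\la I+A)^{-1}$, $B_\la$, and $G(t,J_\la\cdot)$ are globally
Lipschitz on $H$. On each interval $(i\la,(i+1)\la)$, the process $F_\la$ is
determined by the previous interval, and it is square integrable by {\bf F}
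and \eqref{res}. Solving interval by interval, we obtain an adapted solution
$u_\la\in L^2(\Omega;C^0([0,T];H))$.

\subsection{Uniform estimates}
Put $M_\la:=\int_0^\cdot(B(x_\la),\sigma_\la\,\d W)$.
Proposition~\ref{prop:ito}(a) and \eqref{app2} give
\begin{align}
  \hB_\la(u_\la(t))+\int_0^t(v_\la,f_\la)\,\d s
  &\le\hB(u_0)+\int_0^t(F_\la,f_\la)\,\d s\nonumber\\
  &\quad+\frac12\int_0^t\Tr L(s,x_\la)\,\d s+M_\la(t)\,.\label{en_la}
\end{align}
All the relevant quantities are controlled by the continuous nondecreasing
process
\[
  Z_\la(t):=1+\sup_{s\le t}\hB_\la(u_\la(s))+\int_0^t|f_\la|^2\,\d s\,.
\]
Indeed, $\hB_\la(u_\la)=\hB(x_\la)+|u_\la-x_\la|^2/(2\la)$. Therefore
\eqref{convex}, \eqref{app2}, and the growth conditions yield, with
$\theta:=2\nu/p<1$,
\begin{equation}\label{byZ}
\begin{gathered}
  \hB(x_\la)+\norm{x_\la}_V^p+\la^{-1}|u_\la-x_\la|^2\le CZ_\la\,,\qquad
  \norm{\sigma_\la}_{\cL^2(U,H)}^2\le CZ_\la^\theta\,,\\
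  \int_0^t\left(|F_\la|^2+|v_\la|^2+|B(x_\la)|^2\right)\d s\le CZ_\la(t)\,.
\end{gathered}
\end{equation}
In particular, the quadratic variation of $M_\la$ is at most
$CZ_\la^{1+\theta}$. We also have
$|F_\la|^2+\Tr L(\cdot,x_\la)\le h_F+h_G+CZ_\la$. By the coercivity of $A$ and
Young's inequality, \eqref{en_la} then implies
\[
  Z_\la(t)\le C+C\int_0^tZ_\la\,\d s+C\sup_{s\le t}|M_\la(s)|\,.
\]
Let $\tau_N:=T\wedge\inf\{t:Z_\la(t)\ge N\}$ and
$\zeta(t):=\E Z_\la(t\wedge\tau_N)^2$, a bounded function of $t$. Doob's
inequality, followed by Young's inequality with $1+\theta<2$, gives
\[
  \zeta(t)\le C+C\int_0^t\zeta\,\d s+C\,\E Z_\la(t\wedge\tau_N)^{1+\theta}
  \le C+C\int_0^t\zeta\,\d s+\frac12\zeta(t)\,.
\]
We apply Gronwall's lemma and let $N\to\infty$, obtaining
\begin{equation}\label{est}
  \E Z_\la(T)^2\le C\,.
\end{equation}
Hence $M_\la$ is a martingale, and the expectation of \eqref{en_la} at time
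$T$ reads
\begin{equation}\label{en_mean}
  \E\hB_\la(u_\la(T))+(v_\la,f_\la)_\cH
  \le\hB(u_0)+(F_\la,f_\la)_\cH+\frac12\E\int_0^T\Tr L(s,x_\la)\,\d s\,.
\end{equation}

\subsection{Passage to the limit}
{\sc Step 1: compactness.}
From \eqref{app}, \eqref{byZ}, \eqref{est}, and the Burkholder--Davis--Gundy
inequality we infer
\[
  \E|x_\la(t)-x_\la(s)|^4\le\E|u_\la(t)-u_\la(s)|^4\le C|t-s|^2\,.
\]
By Kolmogorov's criterion, the $1/8$-H\"older seminorms of $x_\la$ in $H$ are
bounded in probability, and so is $\sup_t\norm{x_\la(t)}_V$. Since $V$ is
compactly embedded in $H$, the Arzel\`a--Ascoli theorem shows that the laws of
$x_\la$ are tight on $C^0([0,T];H)$. In addition,
$\E\sup_t|u_\la-x_\la|^2\le C\la$. Thus $(u_\la,W)$ converges in law along
some sequence $\la\searrow0$.

Skorokhod's theorem provides copies of these pairs on a new probability space
which converge almost surely to a pair $(u,W)$. We denote the copies by
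$(u_\la,W_\la)$ and the new space again by $(\Omega,\cF,\P)$. The other
processes are defined there from $u_\la$ through \eqref{defs}. Relations
\eqref{app2} and \eqref{byZ}--\eqref{en_mean} involve only the law of $u_\la$,
so they remain valid. Since $\E\sup_t|u_\la|^4\le C$, along a subsequence we
have
\begin{align*}
  &u_\la,\,x_\la\to u
  &&\text{in } C^0([0,T];H)\,,\ \text{a.s.\ and in mean square}\,,\\
  &f_\la\wto f\,,\quad v_\la\wto v\,,\quad B(x_\la)\wto w
  &&\text{in }\cH\,.
\end{align*}
By \eqref{byZ}, the reflexivity of $V$, lower semicontinuity, and Fatou's
lemma, almost every path of $u$ lies in $V$ at all times, and
\begin{equation}\label{reg}
  \E\sup_{t\le T}\left(\hB(u(t))+\norm{u(t)}_V^p\right)
  \le C\,\E\liminf_{\la\searrow0}Z_\la(T)<\infty\,.
\end{equation}

{\sc Step 2: the terms $B$, $F$, and $L$.}
By (T2), $u\in D(B)$ and $w=B(u)$ almost everywhere. Then {\bf B1} gives
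\[
  c_B\,\E\int_0^T\norm{x_\la-u}_V^p\,\d s
  \le(B(x_\la)-B(u),x_\la-u)_\cH\to0\,.
\]
Thus $x_\la\to u$ in $L^p(\Omega\times(0,T);V)$. The delayed processes
$x_\la(\cdot-\la)$ have the same limit, by the continuity of translations. The
continuity and growth of $F$ and $L$, together with Vitali's theorem, yield
\begin{equation}\label{convFL}
  F_\la\to F(\cdot,u)\ \text{ in }\cH\,,\qquad
  \Tr L(\cdot,x_\la)\to\Tr L(\cdot,u)\ \text{ in }L^1(\Omega\times(0,T))\,.
\end{equation}
Passing to the weak limit in \eqref{app2}, we find $v+B(u)=F(\cdot,u)$.

{\sc Step 3: the stochastic integral.}
Let $(\cF_t)_t$ be the usual augmentation of the filtration generated by
$(u,W)$. The increments of $W_\la$ after time $t$ are independent of the
restriction of $(u_\la,W_\la)$ to $[0,t]$. This property passes to the limit
and, by path continuity, to the augmented filtration. So $W$ is a cylindrical
$(\cF_t)_t$-Wiener process. Setting $\sigma:=G(\cdot,u)$ and
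$\cK:=L^2(0,T;\cL^2(U,H))$, we have $\sigma_\la\to\sigma$ in $\cK$, almost
surely and in mean square.

Divide $[0,T]$ into $m$ equal intervals, and let $\Pi_m$ be the orthogonal
projection of $U$ onto the span of the $e_j$ with $j\le m$. For
$\gamma\in\cK$, let $S_m\gamma$ vanish on the first interval and equal, on
each later one, the mean of $\gamma\Pi_m$ over the preceding interval. The
$S_m$ are linear contractions of $\cK$ which preserve adaptedness and converge
strongly to the identity. The integral
$I_m(\gamma,W):=\int_0^\cdot S_m\gamma\,\d W$ is a finite sum, and hence a
continuous function of $(\gamma,W)$. Equation \eqref{app} and It\^o's isometry
on the original space give, by equality of laws,
\[
  \Big\|u_\la-u_0-\int_0^\cdot f_\la\,\d s-I_m(\sigma_\la,W_\la)\Big\|_\cH^2
  \le T\,\E\norm{\sigma_\la-S_m\sigma_\la}_\cK^2\,.
\]
In particular, $I_m(\sigma_\la,W_\la)$ is bounded in $\cH$. It converges to
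$I_m(\sigma,W)$ almost everywhere, hence also weakly in $\cH$. By weak lower
semicontinuity, the same inequality holds with $(u,f,\sigma,W)$ in place of
$(u_\la,f_\la,\sigma_\la,W_\la)$. Letting $m\to\infty$ and using path
continuity, we obtain
\[
  u^d:=u-\int_0^\cdot\sigma\,\d W=u_0+\int_0^\cdot f\,\d s
  \qquad\text{on }[0,T]\,,\ \P\text{-a.s.}
\]
This is \eqref{sol1}. Since $u^d$ is adapted, $f=\partial_tu^d$ has a
progressively measurable version. The same holds for
$B(u)=\lim_\la B_\la(u)$ and for $v=F(\cdot,u)-B(u)$, because $u$ is
progressively measurable in $V$ by Pettis' theorem. In view of \eqref{reg},
all the regularity stated in Theorem~\ref{thm} holds.

\subsection{Identification of $A$ and energy equality}
Consider the defect
\[
  K(t):=\hB(u(t))-\hB(u_0)-\int_0^t(B(u),\d u)
  -\frac12\int_0^t\Tr L(s,u)\,\d s\,.
\]
Almost surely, $K$ is finite by \eqref{reg}, nondecreasing by
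Proposition~\ref{prop:ito}(b), and $K(0)=0$. The stochastic integral in $K$
has mean zero. Indeed, the square root of its quadratic variation is at most
$\sup_t\norm{\sigma(t)}_{\cL^2(U,H)}\norm{B(u)}_{L^2(0,T;H)}$, a product of two
square-integrable random variables. As $B(u)=F(\cdot,u)-v$, it follows that
\[
  \E K(T)=\E\hB(u(T))-\hB(u_0)+(v,f)_\cH-(F(\cdot,u),f)_\cH
  -\frac12\E\int_0^T\Tr L(s,u)\,\d s\,.
\]
On the other hand, $\hB_\la(u_\la(T))\ge\hB(x_\la(T))$, so lower
semicontinuity and Fatou's lemma give
$\liminf_\la\E\hB_\la(u_\la(T))\ge\E\hB(u(T))$. Using this and \eqref{convFL}
in \eqref{en_mean}, we arrive at
\begin{equation}\label{final}
  \limsup_{\la\searrow0}\,(v_\la,f_\la)_\cH+\E K(T)\le(v,f)_\cH\,.
\end{equation}
Since $K(T)\ge0$, (T2) applies. It gives $v\in A(f)$ almost everywhere, which
completes \eqref{sol2}. It also gives $(v_\la,f_\la)_\cH\to(v,f)_\cH$, so that
\eqref{final} forces $\E K(T)=0$. Being nondecreasing, $K$ therefore vanishes
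on all of $[0,T]$, almost surely. This is the energy equality \eqref{energy},
and Theorem~\ref{thm} is proved. \qed

\end{document}
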